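\documentclass[12pt,reqno]{elsarticle}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\PG}{\textup{PG}}
\newcommand{\GL}{\textup{GL}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title{A short proof of the existence of O'Nan configurations in ovoidal Buekenhout-Metz unitals in $\PG(2,q^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feng and Li that a nonclassical ovoidal Buekenhout-Metz unital in $\PG(2,q^2)$ contains an O'Nan configuration. A single argument covers both characteristics and every ovoid.
\end{abstract}

\maketitle

\section{Introduction}

A unital in $\PG(2,q^2)$ is a set of $q^3+1$ points with either one or $q+1$ points on every line. The lines of the second kind are its secants, and they cut out the blocks of a $2$-$(q^3+1,q+1,1)$ design. The nondegenerate Hermitian curves are the classical unitals. Buekenhout \cite{Bu} and Metz \cite{Me} obtained nonclassical examples from cones over ovoids of $\PG(3,q)$. Our general reference is \cite{BE}.

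Four lines whose pairwise intersections are six distinct points of a unital form an \textbf{O'Nan configuration}. There is none in a classical unital \cite{ON}, and Piper \cite{Pi} conjectured that every other unital has one. Wilbrink \cite{Wi} proved the conjecture under additional hypotheses. Feng and Li \cite{FL} verified it for the unitals in $\PG(2,q^2)$ that come from elliptic quadrics and from Tits ovoids. Their proof consists of three explicit constructions. Those for elliptic quadrics in odd and in even characteristic each use an involution of the unital, and the one for Tits ovoids rests on polynomial identities and trace computations. Jackson and Wild later found larger configurations in the unitals that come from elliptic quadrics, namely triple O'Nan configurations for odd $q$ \cite{JW1} and Fano planes for even $q$ \cite{JW2}.

In this paper, we replace the three constructions by one argument, which works for the cone over an arbitrary ovoid. As in the treatment of Tits ovoids in \cite{FL}, one of our four lines is a secant through the special point. We regard this secant as the line at infinity, and describe the rest of the unital by a function $h$ on an affine plane of order $q$ with its origin removed. Any line missing the origin on which $h$ is not affine produces an O'Nan configuration. If there is no such line, then $h$ is an affine function and the unital is classical. Section 2 contains the coordinates and an interpolation lemma. The theorem is proved in Section 3, and in Section 4 we read off the two cases considered in \cite{FL}.

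\section{Preliminaries}

Let $q>2$ be a prime power, and fix $\delta\in\F_{q^2}\setminus\F_q$. Put
\[
T(y)=\frac{y-y^q}{\delta-\delta^q},\qquad y\in\F_{q^2}.
\]
Thus $T(y_0+y_1\delta)=y_1$ for $y_0,y_1\in\F_q$, and $T$ is an $\F_q$-linear form with kernel $\F_q$.

We use the Bruck-Bose model of $\PG(2,q^2)$, see \cite{BE}. The point $(x,y,1)$ is identified with the vector $(x,y)$ of $\F_{q^2}^2$, and this $4$-dimensional $\F_q$-space is taken as the affine part of $\PG(4,q)$. The points of the hyperplane at infinity $\Sigma_\infty$ are the $1$-dimensional $\F_q$-subspaces. The $1$-dimensional $\F_{q^2}$-subspaces form a regular spread of $\Sigma_\infty$, whose lines represent the points $(x,y,0)$. Consider a cone in $\PG(4,q)$ with a point as vertex and an ovoid of $\PG(3,q)$ as base, and suppose that its intersection with $\Sigma_\infty$ is a single generator which belongs to the spread. The affine points of the cone, together with this spread line, represent a unital of $\PG(2,q^2)$ \cite{Bu}. It is called an \textit{ovoidal Buekenhout-Metz unital}, and the spread line is its \textit{special point}.

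For a function $f:\F_{q^2}\to\F_q$, set
\begin{equation}\label{eq_Uf}
\cU_f=\{(x,y,1):\,T(y)=f(x)\}\cup\{(0,1,0)\}.
\end{equation}
The next lemma is a standard description of these unitals, and it is all that we need to know about them.

\begin{lemma}\label{lem_form}
Let $\cU$ be an ovoidal Buekenhout-Metz unital in $\PG(2,q^2)$, and let $\ell$ be a secant through its special point. In suitable coordinates, $\ell$ is the line $x=0$ and $\cU=\cU_f$ for some $f$ with $f(0)=0$.
\end{lemma}
\begin{proof}
Applying an element of $\GL(2,q^2)$, we may assume that the vertex of the cone is spanned by $(0,1)$. The special point is then $(0,1,0)$, and the $q^3$ affine points of $\cU$ are permuted by the maps $(x,y)\mapsto(x,y+r)$, $r\in\F_q$. Each of the $q^2$ affine lines on which $x$ is constant contains at most $q$ of these points, hence exactly $q$. Their second coordinates form one coset of $\F_q=\ker T$, so $\cU=\cU_f$ for some $f$. Finally, translate an affine point of $\cU\cap\ell$ to $(0,0)$.
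\end{proof}

An \textit{$\F_q$-line} is a subset $L=\{w+te:\,t\in\F_q\}$ of $\F_{q^2}$ with $e\ne0$. It avoids $0$ precisely when $w$ and $e$ are linearly independent over $\F_q$. An $\F_q$-valued function $h$ is \textit{affine on $L$} if $h(w+te)$ is given by a polynomial in $t$ of degree at most $1$. Such a function vanishes on $L$ as soon as it has two zeros there.

\begin{lemma}\label{lem_aff}
Suppose that $h:\F_{q^2}^*\to\F_q$ is affine on every $\F_q$-line that avoids $0$. Then there are $a\in\F_q$ and $\mu\in\F_{q^2}$ such that
\begin{equation}\label{eq_aff}
h(u)=a+T(\mu u^q)\quad\textup{for all } u\in\F_{q^2}^*.
\end{equation}
\end{lemma}
\begin{proof}
Write $u=s+t\delta$ with $s,t\in\F_q$, and view $h$ as a function of $(s,t)\ne(0,0)$. Pick $\omega\in\F_q\setminus\{0,1\}$, and let
\[
p(s,t)=a+bs+ct+dst
\]
be the polynomial over $\F_q$ that agrees with $h$ at the four points of $\{1,\omega\}^2$. The difference $h-p$ is affine on all the lines $s=\lambda$ and $t=\lambda$ with $\lambda\in\F_q^*$. For $\lambda\in\{1,\omega\}$ it has two zeros on each of these lines, so it vanishes on these four lines. This gives two zeros on each of the lines $s=\lambda$ and $t=\lambda$ for every $\lambda\in\F_q^*$. Hence $h=p$ at every point other than the origin.

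The function $h$ is also affine on the line $s+t=1$, while the coefficient of $s^2$ in $p(s,1-s)$ is $-d$. As $q>2$, this forces $d=0$. So $h-a$ is the restriction of an $\F_q$-linear form on $\F_{q^2}$. The $q^2$ forms $u\mapsto T(\mu u^q)$ are distinct, so it is one of them.
\end{proof}

\section{O'Nan configurations in ovoidal Buekenhout-Metz unitals}

Our main result is the following.

\begin{thm}\label{thm_main}
Every nonclassical ovoidal Buekenhout-Metz unital in $\PG(2,q^2)$, $q>2$, contains an O'Nan configuration. Moreover, any secant through the special point can be taken as one of the four lines.
\end{thm}

Let $\cU$ be an ovoidal Buekenhout-Metz unital and $\ell$ a secant through its special point. Choose coordinates as in Lemma \ref{lem_form}. Since $f(0)=0$, we have
\begin{equation}\label{eq_block}
(0,r,1)\in\cU\cap\ell\quad\textup{for all } r\in\F_q.
\end{equation}
Define $h:\F_{q^2}^*\to\F_q$ by
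\[
h(u)=u^{q+1}f(u^{-1}).
\]
For $u\ne0$, the point $(1,v,u)$ lies on $\cU$ if and only if $T(v/u)=f(u^{-1})$. Multiplying by $u^{q+1}\in\F_q^*$, we obtain
\begin{equation}\label{eq_member}
(1,v,u)\in\cU\iff T(vu^q)=h(u).
\end{equation}

\begin{lemma}\label{lem_onan}
If $h$ fails to be affine on some $\F_q$-line that avoids $0$, then $\cU$ contains an O'Nan configuration having $\ell$ as one of its lines.
\end{lemma}
\begin{proof}
Let the $\F_q$-line be $\{w+te:\,t\in\F_q\}$, and put $k=T(ew^q)$. We have $k\ne0$, because $ew^q=(e/w)w^{q+1}\notin\F_q$. Since $e^{q+1}\in\F_q$, we also have $T\big(e(w+te)^q\big)=k$ for all $t\in\F_q$. It follows from \eqref{eq_member} that the points
\[
P_t=\big(1,\ g(t)e,\ w+te\big),\qquad g(t):=k^{-1}h(w+te)\in\F_q,
\]
all lie on $\cU$. None of them is on $\ell$. For $t\ne t'$, subtracting coordinates shows that the line $P_tP_{t'}$ meets $\ell$ in
\[
\left(0,\ \frac{g(t)-g(t')}{t-t'},\ 1\right),
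\]
which is a point of $\cU$ by \eqref{eq_block}.

By hypothesis $g$ is not affine, so its graph contains three noncollinear points $(t_i,g(t_i))$, $i=1,2,3$. The three slopes that they determine are distinct. Therefore $P_{t_1}P_{t_2}$, $P_{t_1}P_{t_3}$ and $P_{t_2}P_{t_3}$ meet $\ell$ in three distinct points of $\cU$. These three lines and $\ell$ form an O'Nan configuration.
\end{proof}

\begin{lemma}\label{lem_class}
If $h$ is affine on every $\F_q$-line that avoids $0$, then
\begin{equation}\label{eq_f}
f(x)=ax^{q+1}+T(\mu x)
\end{equation}
for some $a\in\F_q^*$ and $\mu\in\F_{q^2}$, and $\cU$ is classical.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_aff}, $h$ has the form \eqref{eq_aff}. Now $f(x)=x^{q+1}h(x^{-1})$ gives \eqref{eq_f} for $x\ne0$, and both sides vanish at $x=0$. The projectivity $(x,y,z)\mapsto(x,y-\mu x,z)$ therefore maps $\cU$ to the set
\[
\{(x,y,1):\,T(y)=ax^{q+1}\}\cup\{(0,1,0)\}.
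\]
Here $a\ne0$, as a unital cannot contain all the $q^2$ points $(x,0,1)$. Hence this set is the nondegenerate Hermitian curve $T(yz^q)=ax^{q+1}$.
\end{proof}

If $\cU$ is nonclassical, then Lemma \ref{lem_class} shows that Lemma \ref{lem_onan} applies. This proves Theorem \ref{thm_main}.

\section{The orthogonal and Buekenhout-Tits cases}

An ovoidal Buekenhout-Metz unital is called \textit{orthogonal} if the base of the cone is an elliptic quadric, and a \textit{Buekenhout-Tits unital} if the base is a Tits ovoid, in which case $q=2^m$ with $m>1$ odd. We recover the two theorems of \cite{FL}.

\begin{cor}
Let $q>2$. There is an O'Nan configuration in every nonclassical orthogonal Buekenhout-Metz unital and in every Buekenhout-Tits unital of $\PG(2,q^2)$.
\end{cor}
\begin{proof}
The first claim is a special case of Theorem \ref{thm_main}. For the second, note that in the coordinates of Lemma \ref{lem_form} the projection from the vertex of the cone is $(x,y)\mapsto(x,T(y))$. So the base ovoid is projectively equivalent to the graph of $f$, completed by the point at infinity in the vertical direction. If there were no O'Nan configuration, then $f$ would have the form \eqref{eq_f} by Lemmas \ref{lem_onan} and \ref{lem_class}. As $x^{q+1}$ is an anisotropic quadratic form over $\F_q$, the base would be an elliptic quadric, which a Tits ovoid is not \cite{Ti}.
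\end{proof}

\section{Conclusion}

The proof has a simple geometric meaning. The points $(1,se,w+te)$ with $s,t\in\F_q$, together with the block $\cU\cap\ell$, form a Baer subplane. Every line joining two of these points meets $\ell$ inside that block. The subplane contains $q$ further points of $\cU$, namely the points $P_t$. Either three of them form a triangle, which gives an O'Nan configuration, or all of them lie on a block that is a Baer subline. From this point of view, Lemma \ref{lem_class} is an elementary relative of the characterizations of Hermitian curves by Baer sublines due to Lef\`evre-Percsy \cite{LP}, Faina and Korchm\'aros \cite{FK}, and Barwick and Quinn \cite{BQ}, although it does not use them. The ovoid enters the proof of Theorem \ref{thm_main} only through the form \eqref{eq_Uf}. We make no claim about Piper's conjecture for unitals that are not of this form.

\end{document}
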